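\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
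\newcommand{\sEnd}{\mathscr{E}nd}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tri}{\vartriangle}

\begin{document}
\title[Components of the deformation space of a pair]{Components of the deformation space of a rational surface singularity with a reflexive module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B07; Secondary 13C14, 14E16, 14J17}

\begin{abstract}
Gustavsen and Ile embedded the deformations of the blowing-up of a rational surface singularity in a reflexive module into the deformations of the pair (singularity, module). In characteristic zero we show that the image is a union of irreducible components, and we construct further components from the $(-2)$-curves. For a Wunram module these are all the components, and we give their dimensions. In every characteristic we determine the Wunram modules for which the embedding is an isomorphism. Examples show that the Wunram condition cannot be dropped.
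\end{abstract}
\maketitle

\section{Introduction}

We determine the irreducible components of the versal base space of a rational surface singularity with a Wunram module in terms of deformations of partial resolutions. We also find exactly when every deformation of such a pair comes from the blowing-up in the module.

Let $X$ be a rational surface singularity over an algebraically closed field $k$. Let $\pi\colon\tX\to X$ be the minimal resolution, with exceptional curves $E_i$. The strict transform $\tM$ of a reflexive module $M$ is a vector bundle on $\tX$, and $M$ is called \emph{Wunram} (or special) if $H^1(\tM^\vee)=0$. On a rational double point (RDP) every reflexive module is Wunram, and the McKay correspondence matches the non-free indecomposable ones with the $E_i$; see \cite{AV}. J.~Wunram \cite{Wun} extended this correspondence to all $X$. A.~Ishii \cite{Ish} studied the deformations of $M$ with $X$ fixed. He stratified their base by Chern class, resolved the closures of the strata, and for RDPs described the closure relations by the root system.

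T.~S.~Gustavsen and R.~Ile \cite{GI} let both $X$ and $M$ vary. Let $Y=\Bl_M(X)$ be the blowing-up in $M$ and $\sM$ the strict transform of $M$ on $Y$. Their main theorem \cite[5.1]{GI} concerns the diagram
\[
\xymatrix@R-6pt{
\Def_{(Y/X,\sM/M)}\ar[r]^-{\beta}\ar[d]_{\alpha} & \Def_{Y/X}\ar[d]\\
\Def_{(X,M)}\ar[r] & \Def_X .}
\]
It states that $\alpha$ is injective, that $\beta$ is smooth, and that $\beta$ is an isomorphism if $\sM$ is rigid, in particular if $M$ is Wunram. This gave a proof of the conjectures of C.~Curto and D.~Morrison on flops. The theorem leaves open when $\alpha$ is surjective and what lies outside its image. That the image is a union of components is announced without proof in \cite[5.9]{GI}.

Write $R(X)$, $R(X,M)$ and $R(Y)$ for the minimal versal base spaces. Put $\lambda=c_1(\tM)$ and
\[
V(M)=\{\text{cycles } v\geq 0 \text{ supported on the $(-2)$-curves, with $\lambda+v$ nef}\}.
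\]
This finite set corresponds to the dominant weights below $\lambda$ for the root system of the $(-2)$-curves. For $v\in V(M)$ let $Y_v$ be obtained from $\tX$ by contracting the curves with $(\lambda+v).E_i=0$. Thus $Y_0=\Bl_M(X)$. Our main result is the following; cf.\ Theorem \ref{thm.main}.

\begin{thm}\label{thm.intro}
Let $M$ be a reflexive module on a rational surface singularity $X$. In \textup{(i)} and \textup{(ii)} assume $\Char k=0$.
\begin{enumerate}
\item Each $v\in V(M)$ and each irreducible component $C$ of $R(Y_v)$ determine an irreducible component $D(v,C)$ of $R(X,M)$, with the same image in $R(X)$ as $C$. These components are pairwise distinct. The image of $\alpha$ is a closed subscheme whose support is the union of the $D(0,C)$.
\item If $M$ is Wunram, then $R(X,M)$ has no other irreducible components, and
\[
\dim D(v,C)=\dim C+v.(2\lambda+v).
\]
\item If $M$ is Wunram, then a deformation of $(X,M)$ lies in the image of $\alpha$ if and only if all endomorphisms of $M$ lift to it. Moreover, $\alpha$ is an isomorphism if and only if $\lambda.Z_\Gamma\leq 1$ for the fundamental cycle $Z_\Gamma$ of each maximal connected configuration $\Gamma$ of $(-2)$-curves.
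\end{enumerate}
\end{thm}

So for a Wunram module the number of components is $\sum_{v}\prod_{y}n(y)$. Here $y$ runs through the singular points of $Y_v$, and $n(y)$ is the number of components of the versal base of $y$. The numbers $n(y)$ must enter, as the case $M=\OO_X$ shows. For quotient singularities they count P-resolutions \cite{KSB}. We need no such description, and in particular not J.~Koll\'ar's finite generation conjecture, to which H.~Park and D.~Shin \cite{PS} have given counterexamples.

As an example, let the exceptional set be a chain $E_1,E_2$ with $E_1^2=-2$ and $E_2^2=-4$. Let $M$ be the sum of $w\geq1$ copies of the Wunram module of $E_1$. Then $V(M)=\{jE_1\mid 0\leq j\leq w/2\}$. The surface $Y_0$ has the singularity of the cone over the rational normal quartic, so $R(Y_0)$ has two components. The other $R(Y_v)$ are smooth. Hence $R(X,M)$ has $\lfloor w/2\rfloor+2$ components, of dimensions $2$ and $4+2j(w-j)$, and $\alpha$ accounts for two of them.

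For arbitrary reflexive modules, (ii) and the criterion for $\alpha$ to be an isomorphism are false. After base change to the simultaneous resolution, the components over the Artin component correspond to the connected components of a Grassmannian of submodules (Theorem \ref{thm.artin}), and Chern classes do not separate them (Example \ref{ex.four}). For modules which are not Wunram we do not classify the remaining components. We do not know whether (i) and (ii) hold in positive characteristic.

Several of our tools have earlier sources. We use the tilting bundles of M.~Van den Bergh \cite{VdB}. J.~Karmazyn \cite{Kar17,Kar} recovered $Y$ as a moduli space of modules over their endomorphism algebra, and deformed this algebra along with $Y$; see also B.~Makonzi \cite{Mak}. Proposition \ref{prop.end} uses this moduli description to pass from the algebra back to $Y$. Formula \eqref{eq.dual} reflects the relation between Wunram modules and the RDP-resolution found in \cite{IKWY}; see also \cite{Ueh}. The schemes in Section \ref{sec.F} extend those of Ishii to deformations of $X$. Their closed fibres are analogues of the Lagrangians in quiver varieties. The modifications we use are H.~Nakajima's Hecke correspondences \cite{Nak}, and Proposition \ref{prop.conn} is an analogue of W.~Crawley-Boevey's connectedness theorem \cite{CB}.

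Section \ref{sec.prel} fixes notation. Section \ref{sec.lift} gives criteria for a deformation to lift to the blowing-up. In Section \ref{sec.F} we parametrise the sheaves on a partial resolution with a given direct image. The main theorem is proved in Section \ref{sec.main}, and Section \ref{sec.other} treats modules which are not Wunram.

\section{Preliminaries}\label{sec.prel}

\subsection{Partial resolutions and Wunram modules}
As in \cite{GI}, $X$ is henselian. Its closed point is $x$, and $U=X\setminus\{x\}$. The rank of $M$ is $r$, and $K$ is the canonical class of $\tX$. All partial resolutions $f\colon Y\to X$ are normal and dominated by $\tX$. We write $f^\tri M=f^*M/\text{torsion}$. The following facts are used freely; see \cite[2.3, 2.7, 2.12, \S4, 5.1]{GI}.

On $Y$ the functor $H^2$ vanishes, so $H^1$ is right exact. Line bundles are determined by their degrees on the exceptional curves, and nef ones are globally generated. If a flat family of sheaves has $H^1=0$ on the closed fibre, then its $H^0$ is flat and commutes with base change. We have $H^0(f^\tri M)=M$. A vector bundle $\sF$ on $\tX$ with $H^1(\sF^\vee\otimes\omega)=0$ has a reflexive module of sections.

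The blowing-up $\Bl_M(X)$ is obtained from $\tX$ by contracting the curves with $\lambda.E_i=0$. The Wunram modules are the direct sums of copies of $\OO_X$ and of indecomposable modules $M_i$ with $c_1(\tM_i).E_j=\delta_{ij}$. The rank of $M_i$ is the multiplicity of $E_i$ in the fundamental cycle. If $M$ is Wunram and $f^\tri M$ is locally free, then $H^1(\sEnd\, f^\tri M)=0$. A Wunram module satisfies $\Ext^1_X(M,\OO_X)=0$; see \cite[2.7]{IW}, and \cite[\S3]{Ueh} for arbitrary characteristic.

Suppose $Y=\Bl_N(X)$ with $N$ Wunram, and put $\sP=\OO_Y\oplus f^\tri N$. Let $Y_S$ be a deformation of $Y$ over an artinian base. Then $\sP$ lifts to a bundle $\sP_S$, and $\Lambda_S=\End\sP_S$ is a flat deformation of $\Lambda=\End(\OO_X\oplus N)$. By \cite[\S3.2]{VdB} the functor
\[
\Phi=R\Gamma(\sP_S\otimes-)\colon D^b(\operatorname{coh}Y_S)\longrightarrow D^b(\operatorname{mod}\Lambda_S)
\]
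is an equivalence.

\begin{lem}\label{lem.tilt}
Let $\sF$ be coherent on $Y$ with $H^1(\sF)=0$. Then $\Phi\sF$ is a module, and $\Phi$ identifies the flat deformations of $\sF$ on $Y_S$ with those of $\Phi\sF$ over $\Lambda_S$.
\end{lem}
\begin{proof}
We have $H^1(\sP\otimes\sF)=0$ because $\sP$ is globally generated. The functor $\Phi$ commutes with derived restriction to the closed fibre. On either side, a complex is an $S$-flat object in degree $0$ if and only if this restriction is concentrated in degree $0$.
\end{proof}

\subsection{Versal base spaces}\label{ss.versal}
A \emph{local base} is the spectrum of a complete noetherian local $k$-algebra with residue field $k$. Products of local bases are completed. A formal deformation over a local base $S$ is identified with its algebraisation over the complete local scheme $X_S$. Versality is meant in the sense of groupoids, so prescribed isomorphisms extend. The henselian versal bases of \cite{GI} have the same irreducible components as their completions. A \emph{component} is an irreducible component with its reduced structure.

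Put $B=R(X)$. From now on we take the other bases to be minimal versal \emph{relative to $B$}. Thus $R=R(X,M)$ is the minimal versal base for deformations of $M$ on pullbacks of the versal family of $X$. Its fibre $R_0$ over the closed point of $B$ has tangent space $\Ext^1_X(M,M)$. Likewise $R(Y)$ is the base for deformations $Y_S\to X_S$ of a partial resolution, with $S\to B$ given. These have no automorphisms over $X_S$, so $R(Y)$ is universal.

Each relative base is the product of the usual minimal versal base and a smooth factor. The factor is trivial if all derivations of $\OO_X$ lift to $M$, respectively to $Y$. In characteristic zero they lift to $\tX$ \cite{BW}, hence to $Y$, and also to the rigid bundle $\tM$ if $M$ is Wunram. So the convention does not affect Theorem \ref{thm.intro}.

Let $Y=\Bl_M(X)$. A lifting of $(X_S,M_S)$ along $\alpha$ is the blowing-up of $X_S$ in $M_S$ \cite[5.2]{GI}, so it is unique up to unique isomorphism. By Schlessinger's criterion there is therefore a closed subscheme $A=A(M)\subseteq R$ such that $S\to R$ factors through $A$ if and only if the induced deformation lies in the image of $\alpha$. The map $A\to R(Y)$ is formally smooth, since vector bundles on $Y$ are unobstructed.

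An \emph{arc} is a map, possibly constant, from $\Delta=\Spec k[[t]]$ which sends the closed point to a closed point. In a scheme proper over a local base, every non-empty constructible set contains the generic point of an arc.

\section{Lifting deformations to the blowing-up}\label{sec.lift}

In this section $M$ is Wunram, $Y=\Bl_M(X)$ and $\sM=f^\tri M$. The characteristic is arbitrary.

\begin{prop}\label{prop.end}
A deformation $(X_S,M_S)$ over a henselian local base lies in the image of $\alpha$ if and only if $\End M_S\to\End M$ is surjective.
\end{prop}
\begin{proof}
If the deformation comes from $(Y_S,\sM_S)$, then the elements of $\End M=\End\sM$ lift because $\sM$ is rigid.

Conversely, assume that they lift. Since $\Ext^1_X(M,\OO_X)=0$, all maps $M\to\OO_X\oplus M$ then lift. Consider the Grassmannian over $X_S$ of locally free quotients $\mathscr Q$ of $M_S$ of rank $r$. Let $W_S$ be the closed subscheme on which every map $M_S\to\OO\oplus M_S$ descends to a map $\mathscr Q\to\OO\oplus\mathscr Q$. Its closed fibre is the scheme $W$ defined in the same way from $M$, and $Y$ is a closed subscheme of $W$. The map $W_S\to X_S$ is an isomorphism where $M_S$ is locally free.

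We claim that $Y$ is open in $W$. It suffices to show that a map $T\to W$, with $T$ local artinian and centred at a closed point $y\in Y$, factors through $Y$. Take $\sP=\OO_Y\oplus\sM$. By the definition of $W$, the module $\OO_T\oplus\mathscr Q_T$ is a flat deformation of $\Phi(k(y))$ over $\Lambda\otimes_k\OO_T$. By Lemma \ref{lem.tilt} it comes from a flat deformation of $k(y)$ on $Y\times T$, that is, from the graph of a map $g\colon T\to Y$. So $\OO_T\oplus\mathscr Q_T\cong g^*\sP$, and we may scale this isomorphism to be the identity on $\OO_T$. Its linearity over $\Hom(\OO_X,\OO_X\oplus M)\subseteq\Lambda$ says that $g$ is the given point of the Grassmannian. This proves the claim.

Since $X_S$ is henselian, $Y$ is the closed fibre of an open and closed subscheme $Y_S\subseteq W_S$. Let $\mathfrak n$ be the maximal ideal of $S$. The surjections
\[
\mathfrak n^j/\mathfrak n^{j+1}\otimes_k\OO_Y\longrightarrow\mathfrak n^j\OO_{Y_S}/\mathfrak n^{j+1}\OO_{Y_S}
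\]
are injective over $U$, and their sources are torsion free. So they are injective, and $Y_S$ is $S$-flat by the local criterion. The pair $(Y_S,\mathscr Q)$ is the required lifting.
\end{proof}

\begin{lem}\label{lem.finite}
A component $D$ of $R$ which is finite over $B$ is contained in $A$.
\end{lem}
\begin{proof}
Let $u$ be an automorphism of $M$, and change the identification of the closed fibre of the versal module by $u$. The new deformation is induced by a $B$-map $\sigma_u\colon R\to R$. It acts by conjugation on the relative tangent space $\Ext^1_X(M,M)$, so it is an automorphism. Thus $\sigma_u$ maps $D$ to a component which is finite over $B$. As $D$ is integral, there are only finitely many possibilities for $\sigma_u|_D$.

Let $a\in\End M$. Then $a+c$ is invertible for almost all $c\in k$. So there are $c\neq c'$ with $\sigma_{a+c}|_D=\sigma_{a+c'}|_D$. This implies that
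\[
(a+c)(a+c')^{-1}=1+(c-c')(a+c')^{-1}
\]
lifts to $M_D$. Hence $(a+c')^{-1}$ lifts. A lifting of an automorphism is an automorphism, so $a$ lifts too. Now apply Proposition \ref{prop.end}.
\end{proof}

\begin{prop}\label{prop.min}
If $\lambda.Z_\Gamma\leq1$ for all $\Gamma$, then $\alpha$ is an isomorphism.
\end{prop}
\begin{proof}
\emph{Step 1: the dual of the obstruction space.} Let $g\colon\tX\to X^c$ contract the $(-2)$-curves. Then $\omega_{\tX}=g^*\omega_c$ with $\omega_c$ invertible, ample and globally generated. Choose $\eta\in H^0(\omega_c)$ vanishing at no singular point of $X^c$. Generators of $M$ give an exact sequence
\[
0\to\mathscr K\to\OO_{\tX}^{\,n}\to\tM\to0\quad\text{with}\quad H^1(\mathscr K)=0.
\]
Put $\mathscr H=\mathscr K\otimes\tM^\vee$ and $\mathscr N=g_*\tM$. Tensor the sequence with $\tM^\vee$ and use $H^1(\tM^\vee)=0$. We find that
\[
\Sigma:=H^0(R^1g_*\mathscr H)=\prod_y\underline{\End}(\mathscr N_y),
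\]
and that the algebra map $\End M\to\Sigma$ is surjective. Here $y$ runs through the singular points of $X^c$, and $\underline{\End}$ denotes endomorphisms modulo those which factor through a free module.

Since $H^1(g_*\mathscr K)=0$, the sheaf $g_*\mathscr K\otimes\omega_c$ is globally generated by Castelnuovo--Mumford regularity. So a sum of copies of $g_*(\tM^\vee)$ maps to $g_*\mathscr H\otimes\omega_c$ with cokernel of finite length. It follows that $H^1(g_*\mathscr H\otimes\omega_c)=0$, and hence $H^1(\mathscr H\otimes\omega_{\tX})=\Sigma\eta$. The module $H^0(\sEnd\,\tM\otimes\omega_{\tX})$ is reflexive, as $\tM$ is rigid. The long exact sequence therefore gives
\begin{equation}\label{eq.dual}
H^0(U,\sEnd\, M\otimes\omega)\big/\im\bigl(M\otimes\Hom(M,\omega_X)\bigr)=\Sigma\eta .
\end{equation}

\emph{Step 2: $\Sigma$ is generated by one element as a $k$-algebra.} By the hypothesis and the McKay correspondence, the completion of $\mathscr N_y$ is free, or the sum of a free module and a non-free module of rank one. Write the RDP as $h(x_1,x_2,x_3)=0$. The rank one module is the cokernel of a $2\times2$ matrix with determinant $h$. The entries generate its trace ideal $I$, and $\underline{\End}(\mathscr N_y)=k[[x_1,x_2,x_3]]/I$.

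Suppose the linear parts of the entries span a space of dimension at most one. After a change of coordinates $h\in\bigl((x_1)+(x_2,x_3)^2\bigr)^2$. Then the blowing-up of the maximal ideal is singular along the exceptional curve, whereas it is normal by \cite[8.1]{Lip69}. So each factor of $\Sigma$ has the form $k[z]/(z^m)$. As $k$ is infinite, their product is generated by the image of one element $z\in\End M$.

\emph{Step 3: the obstruction vanishes.} By Proposition \ref{prop.end} and the Artin--Rees lemma, it suffices to lift endomorphisms over artinian bases. We use induction on the length. Let $S\subset S'$ be an extension with ideal $k$, and let $(X_{S'},M_{S'})$ be a deformation whose restriction to $S$ comes from $(Y_S,\sM_S)$. Then $\End(M_S)\otimes k=\End M$, since $\sM$ is rigid. On $U$ we have the exact sequence
\[
0\to\sEnd\, M\to\sEnd\, M_{S'}\to\sEnd\, M_S\to0 .
\]
Its connecting map induces a derivation $\partial\colon\End M\to H^1(U,\sEnd\, M)$. Endomorphisms over $U$ extend over $x$ by depth, so we must show $\partial=0$.

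All sections of $M_S$ and of $\OO_{X_S}$ over $U$ lift to $S'$. Applying this to elements of $M_S$, to traces and to determinants gives
\[
(\partial a)m=0,\qquad \tr\partial a=0,\qquad \tr(u^{-1}\partial u)=0
\]
for $m\in M$ and $a,u\in\End M$ with $u$ invertible. Put $\varphi(b,a)=\Res(\tr(b\,\partial a)\eta)$, where $\Res\colon H^1(U,\omega)\to k$ is the residue map. By the first identity, $\partial a$ pairs to zero with $M\otimes\Hom(M,\omega_X)$. By \eqref{eq.dual}, $\varphi(b,a)$ depends only on the image of $b$ in $\Sigma$, and by local duality it suffices to prove $\varphi=0$.

The second identity, applied to $ab$, shows that $\varphi$ is skew-symmetric. So $\varphi$ is a form on $\Sigma$. The third gives $\varphi((z+c)^{-1},z)=0$ for almost all $c\in k$. These elements $(z+c)^{-1}$ span $\Sigma$, so $\varphi(-,z)=0$. Finally, $\varphi(b,z^j)=j\varphi(bz^{j-1},z)=0$.
\end{proof}

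\section{Sheaves with a given direct image}\label{sec.F}

Let $M$ be reflexive, and let $f\colon Y\to X$ be a partial resolution on which $\sM=f^\tri M$ is locally free. The characteristic is still arbitrary. Let $G$ be the set of isomorphism classes of torsion free sheaves $\sF$ on $Y$ with $H^1(\sF)=0$ and with an identification $H^0(\sF)=M$.

Such an $\sF$ is reflexive, because $\sF^{\vee\vee}/\sF$ has finite length and no sections. Its sections generate the subsheaf $\sM$, and $\sF/\sM$ has no cohomology. Let $G_v\subseteq G$ be the subset where $\sF/\sM$ has cycle $v$. If $Y$ is smooth along $v$, then the sheaves in $G_v$ are locally free with Chern class $\lambda+v$.

\subsection{The parameter scheme}
Let $T\to B$ be a local base with a deformation $Y_T\to X_T$ of $f$. Put $R_T=R\times_BT$.

\begin{prop}\label{prop.F}
There is a projective $R_T$-scheme $F=\coprod F_v$ with the following properties.
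\begin{enumerate}
\item Its points over a local base $S\to R_T$ are the $S$-flat sheaves $\sF_S$ on $Y_S$ whose closed fibre is torsion free with $H^1=0$, together with an isomorphism $H^0(\sF_S)\cong M_S$. The set of closed points of $F_v$ is $G_v$.
\item Its closed fibre is the Grassmannian of submodules of a module of finite length, and inclusions of sheaves correspond to inclusions of submodules. For $\sF\subseteq\sF'$ in $G$, the quotient is an iterated extension of sheaves $\OO_{E_i}(-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\sP=\OO_Y\oplus\bigoplus f^\tri M_i$, summed over the curves $E_i$ not contracted in $Y$, and lift it to $Y_T$. Let $e\in\Lambda$ be the idempotent of $\OO_Y$.

We first show that $\Phi$ identifies $G$ with the set of finite $\Lambda$-modules $N$ which are torsion free over $\OO_X$ and have $eN=M$. Clearly $\Phi\sF$ is such a module. Given $N$, let $\mathscr H^j$ be the cohomology sheaves of $\Phi^{-1}N$. For $j\neq0$ they are supported over $x$. There are exact sequences
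\[
0\to H^1(\sP\otimes\mathscr H^{j-1})\to H^j(N)\to H^0(\sP\otimes\mathscr H^j)\to0,
\]
where $N$ is regarded as a complex. As $N$ has no non-zero submodule of finite length, $\Phi\mathscr H^j=0$ for $j\neq0$. So $\Phi^{-1}N$ is a sheaf $\sF$, with $H^1(\sF)=0$ and $H^0(\sF)=M$. Its torsion subsheaf $\mathscr T$ has $H^0(\sP\otimes\mathscr T)=0$. Since $M$ is reflexive, $H^0(\sF/\mathscr T)=M$, and so $H^1(\mathscr T)=0$. Thus $\Phi\mathscr T=0$ and $\mathscr T=0$.

By Lemma \ref{lem.tilt}, the families in (i) over an artinian $S$ correspond to $S$-flat $\Lambda_S$-modules $N$ with torsion free closed fibre and $eN=M_S$. The natural map $N\to\Hom_{X_S}(e\Lambda_S,M_S)$ is injective on the closed fibre. Its image contains the submodule $\Lambda_SM_S$ generated by $M_S$. Over $R_T$, choose generators of $\Lambda e$ and a presentation of $e\Lambda$ as $\OO$-modules. They give a complex
\[
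L^{-1}\xrightarrow{\;d'\;}L^0\xrightarrow{\;d''\;}L^1
\]
of finite sums of copies of the versal module. After any base change, $\im d'=\Lambda_SM_S$ and $\ker d''=\Hom_{X_S}(e\Lambda_S,M_S)$. So we must parametrise the $\Lambda_S$-modules $N$ with $\im d'\subseteq N\subseteq\ker d''$ and $L^0_S/N$ flat over $S$.

On the closed fibre the middle cohomology $H$ is supported at $x$, so it has finite dimension. Let $P'$ and $P''$ be the images of $d'$ and $d''$ there. Choose a $k$-linear section $P'\to L^{-1}_k$ and a projection $L^1_k\to P''$. Over the artinian quotients of $R_T$ the $L^j$ are free, so both maps lift compatibly. We obtain complexes
\[
P'\otimes\OO_S\to L^0_S\to P''\otimes\OO_S
\]
in which the first map is split injective and the second is surjective. The middle cohomology $H_S$ is free of rank $\dim H$ and commutes with base change. The modules $N$ correspond to the direct summands of $H_S$ whose preimage in $L^0_S$ contains $\im d'$, is killed by $d''$, and is $\Lambda_S$-stable. Each condition in turn asks that maps to a flat module vanish, so it is closed. This defines a closed formal subscheme of a Grassmannian over $R_T$, and $F$ is its algebraisation.

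The closed fibre is the Grassmannian of submodules of $H$, and $\sF$ corresponds to $\Phi(\sF/\sM)$. The part of this module at the idempotent of $M_i$ has dimension $\chi(f^\tri M_i\otimes\sF/\sM)=v_i$. So $v$ is locally constant. By the same count, the simple $\Lambda$-modules killed by $e$ are the $\Phi(\OO_{E_i}(-1))$. A composition series gives the last assertion.
\end{proof}

\begin{lem}\label{lem.smooth}
Suppose $Y$ is smooth along $v$. Then $F_v\to T$ is formally smooth at each $\sF\in G_v$, of relative dimension
\[
h^1(\sEnd\,\sF)+\dim_k(\End M/\End\sF)=h^1(\sEnd\,\sM)+v.(2\lambda+v-rK).
\]
\end{lem}
\begin{proof}
A vector bundle lifts along any small extension of $Y_S$, as $H^2=0$. Its sections form a flat lifting of $M_S$, and this is induced from $R$ by versality. So $F_v\to T$ is formally smooth. A relative tangent vector is a first order deformation of $\sF$ together with an isomorphism from its sections to the deformation induced by a (unique) tangent vector of $R_0$. This gives the left hand side.

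For a vector bundle $\mathscr E$ put $\epsilon(\mathscr E)=h^1(\mathscr E)+\dim H^0(U,\mathscr E)/H^0(\mathscr E)$. If $\mathscr E'\subseteq\mathscr E$ agree over $U$, then $\epsilon(\mathscr E')-\epsilon(\mathscr E)=\chi(\mathscr E/\mathscr E')$. Put $\mathscr C=\sF/\sM$, so that $\chi(\mathscr C)=0$. The bundle $\sF^\vee\otimes\sM$ lies in $\sEnd\,\sF$ with quotient $\sF^\vee\otimes\mathscr C$, of Euler characteristic $-(\lambda+v).v$. It lies in $\sEnd\,\sM$ with quotient $\mathscr{E}xt^1(\mathscr C,\sM)$, of Euler characteristic $(\lambda-rK).v$ by duality. Hence $\epsilon(\sEnd\,\sF)-\epsilon(\sEnd\,\sM)=v.(2\lambda+v-rK)$. Finally, $\End\sM=\End M$.
\end{proof}

\begin{lem}\label{lem.arc}
Let $\Delta\to R_T$ be an arc.
\begin{enumerate}
\item If $Y_\Delta\to X_\Delta$ is an isomorphism on the generic fibre, then the arc lifts uniquely to $F$.
\item If $T=\Spec k$ and $Y=\tX$, then $(\pi^*M_\Delta)^{\vee\vee}$ defines a lifting to $F$.
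\end{enumerate}
\end{lem}
\begin{proof}
In both cases put $\sF=(f^*M_\Delta)^{\vee\vee}$ on the normal threefold $Y_\Delta$, and put $W=Y_\Delta\setminus f^{-1}(x)$. Over $X_\Delta\setminus\{x\}$ we have $Rf_*\sF=M_\Delta$. In (ii) this holds because the generic fibre of $\sF$ is the strict transform of a reflexive module. The complement of $W$ has codimension at least two, and $M_\Delta$ has depth three. So $H^0(\sF)=M_\Delta$ and
\[
H^1(\sF)\subseteq H^1(W,\sF)=H^1(X_\Delta\setminus\{x\},M_\Delta)=0 .
\]
The closed fibre of $\sF$ is torsion free, so $\sF$ is a lifting. Any lifting has depth at least two along $f^{-1}(x)$, and is therefore determined by its restriction to $W$. In (i) this restriction is $M_\Delta$.
\end{proof}

\subsection{Connectedness}\label{ss.conn}
Let $E$ be an exceptional curve in the smooth locus of $Y$, with $E^2=-b$, and let $\sF\in G$. Since $H^1(\sF)=0$ and $H^0(\sF(E))=M$, we have $H^1(\sF|_E)=0=H^0(\sF(E)|_E)$. So the summands of $\sF|_E$ have degrees between $-1$ and $b-1$. Let $p$ and $q$ be the numbers of summands of degree $b-1$ and $-1$.

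Consider the $\sF'\supseteq\sF$ in $G$ for which $\sF'/\sF$ has cycle $mE$. We say that they are obtained by \emph{raising} $\sF$ by $mE$. As $\OO_E(-1)$ has no self-extensions, they correspond to the subsheaves $\OO_E(-1)^m\subseteq\sF(E)|_E$. So they form the Grassmannian of $m$-planes in $k^p$. Dually, $\sF$ itself is obtained by raising a member of $G$ by $mE$ if and only if $m\leq q$. If $b=2$, then $p-q=c_1(\sF).E$.

\begin{prop}\label{prop.conn}
Let $J$ be a set of $(-2)$-curves in the smooth locus of $Y$, and let $v\geq0$ be supported on $J$. Then $G_v$ is connected or empty. It is non-empty if $\lambda+v$ is nef on $J$.
\end{prop}
\begin{proof}
Take the $-E$ with $E\in J$ as simple roots, and regard divisor classes as weights. Dominant then means nef on $J$. If $G_v\neq\emptyset$ and $m=(\lambda+v).E$, then $G_{v+jE}\neq\emptyset$ for all $j$ between $0$ and $m$. So the weights $\lambda+v$ with $G_v\neq\emptyset$ form a Weyl group invariant, saturated set with highest weight $\lambda$. Such a set contains all dominant weights below $\lambda$ \cite[13.4, Lemma B]{Hum}. This proves the last assertion.

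We prove connectedness by induction on $v$; the set $G_0$ is a point. We use the following observation.
\begin{itemize}
\item[$(*)$] If $G_u$ is connected and $0<m\leq(\lambda+u).E$, then the sheaves obtained by raising members of $G_u$ by $mE$ form a connected set.
\end{itemize}
Indeed, the incidence set in $G_u\times G_{u+mE}$ is closed, and its fibres over $G_u$ are non-empty Grassmannians.

Suppose $(\lambda+v).E=-m<0$ for some $E\in J$. Then every member of $G_v$ has $q\geq m$, and $(\lambda+v-mE).E=m$. So $G_v$ is connected by $(*)$.

Suppose now that $\lambda+v$ is dominant and $v\neq0$. For $E_i\leq v$ let $G^i\subseteq G_v$ consist of the sheaves obtained by raising members of $G_{v-E_i}$. These sets are connected by $(*)$, and they cover $G_v$ by Proposition \ref{prop.F} (ii). It suffices to show that $G^i$ meets $G^j$ whenever $E_i\neq E_j$ are adjacent or lie in different connected components of $\Supp v$.

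We claim that $G_{v-E_i-E_j}\neq\emptyset$. Consider cycles $0\leq u\leq v$ whose restriction to each connected component of $\Supp v$ is zero or has square $-2$. One such cycle is $E_i+E_j$. Suppose $(\lambda+v-u).E<0$ for some $E\in J$. Then $E\leq v-u$, since $\lambda$ is nef. In particular $E$ lies in $\Supp v$, so $u.E\leq1$ by negative definiteness. As $\lambda+v$ is dominant, $u.E=1$ and $(\lambda+v-u).E=-1$. So reflecting $\lambda+v-u$ in $E$ replaces $u$ by $u+E$, which is a cycle of the same kind. This process ends at a dominant weight below $\lambda$, and the claim follows.

A member of $G_{v-E_i-E_j}$ has positive degree on $E_i$ and on $E_j$. So it can be raised by $E_i$ to a sheaf $\sF_i$ and by $E_j$ to a sheaf $\sF_j$. Then $\sF_i+\sF_j$ lies in $G^i\cap G^j$.
\end{proof}

\subsection{Nearby modules}
Take $T=\Spec k$ and $Y=\tX$, so that $R_T=R_0$. An arc $\gamma$ in $R_0$ defines a reflexive module $M_\gamma$ on the singularity $X$ over the algebraic closure of $k((t))$.

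\begin{prop}\label{prop.near}
Let $M$ be Wunram and let $\gamma$ be an arc in $R_0$.
\begin{enumerate}
\item The module $M_\gamma$ is Wunram, with Chern class $\lambda+v(\gamma)$ for some $v(\gamma)\in V(M)$.
\item We have $v(\gamma)=0$ if and only if $\gamma$ is constant, if and only if $\gamma$ lies in $A$. In particular, $A$ is finite over $B$.
\item For each $v\in V(M)$ there are arcs with $v(\gamma)=v$, and the closure of their union is irreducible.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Suppose $\sF\in G$ has $H^1(\sF^\vee)=0$. Then its summands on each $E_i$ have degree at most $1$, so it can only be raised along $(-2)$-curves. For such a curve $\Ext^1(\OO_E(-1),\OO_{\tX})=0$, so raising preserves the vanishing of $H^1(\sF^\vee)$. Starting from $\tM$, we see that every $\sF\in G$ has $H^1(\sF^\vee)=0$, and that its cycle is supported on $(-2)$-curves. Now lift $\gamma$ to a bundle $\sF_\Delta$ in some $F_v$ by Lemma \ref{lem.arc} (ii). Its generic fibre is the strict transform of $M_\gamma$. So $M_\gamma$ is Wunram and $\lambda+v$ is nef.

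(ii) For $v\in V(M)$ the scheme $F_v$ is regular of dimension $v.(2\lambda+v)=2v.(\lambda+v)-v^2$, by Lemma \ref{lem.smooth}. This number is zero only for $v=0$. If $v(\gamma)=0$, then $\gamma$ factors through the point $F_0$, so it is constant and lies in $A$.

Suppose $\gamma$ lies in $A$, and let $\sF$ be the closed fibre of $\sF_\Delta$. By Proposition \ref{prop.end} the composition
\[
\End M_\Delta=\End\sF_\Delta\to\End\sF\subseteq\End M
\]
is surjective. So $\End\sF=\End M$, and $t$ acts injectively on $H^1(\sEnd\,\sF_\Delta)$. This module is $t$-torsion, because the generic fibre is rigid. So it vanishes, and so does $H^1(\sEnd\,\sF)$. By Lemma \ref{lem.smooth}, $\dim F_v=0$, whence $v=0$.

(iii) By Proposition \ref{prop.conn}, $F_v$ is non-empty and irreducible. Its image contains the arcs in question, and we show that they are dense in it. Let $\sF\in G_v$. For a sufficiently ample $\mathscr L$, both $\sF$ and $\OO^{r-1}\oplus\det\sF$ are extensions of $\det\sF\otimes\mathscr L^{r-1}$ by $(\mathscr L^{-1})^{\oplus r-1}$; see \cite[2.9]{GI}. The second bundle is globally generated. So the line joining the two extension classes gives a deformation of $\sF$ with globally generated generic fibre.

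By versality of $R$, this deformation comes from an arc in the regular scheme $P=\Spec\hat\OO_{F_v,\sF}$. Hence the open subset of $P$ over which the bundle is globally generated is dense. An arc with generic point in this subset gives an arc in $R_0$ with $v(\gamma)=v$. Since $P\to F_v$ is dominant, the assertion follows.
\end{proof}

\section{The main theorem}\label{sec.main}

We begin with the part which holds in every characteristic.

\begin{proof}[Proof of Theorem \ref{thm.intro} (iii)]
The first assertion is Proposition \ref{prop.end}, and the numerical condition is sufficient by Proposition \ref{prop.min}. If $\alpha$ is an isomorphism, then $A=R$, so $V(M)=\{0\}$ by Proposition \ref{prop.near}. Thus $\lambda$ restricts to a minimal dominant weight on each $\Gamma$. Such a weight is zero or minuscule \cite[VIII, \S7.3]{Bou}. As $-Z_\Gamma$ is the highest root, this says $\lambda.Z_\Gamma\leq1$.
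\end{proof}

Assume $\Char k=0$ from now on, except in Corollary \ref{cor.rdp}. Let $M$ be reflexive and $v\in V(M)$. A curve outside $\Supp v$ with $(\lambda+v).E_i=0$ has $\lambda.E_i=0$ and is disjoint from $v$. Let $Y'_v$ be obtained from $\tX$ by contracting only these curves. Then $Y'_v$ dominates $\Bl_M(X)$ and is smooth along $v$. It is obtained from $Y_v$ by resolving some RDPs.

Since $H^2(\Theta_{Y_v})=0$, the base $R(Y_v)$ is formally smooth over the product of the versal bases of the singular points of $Y_v$. The versal base of an RDP is smooth, and it has a smooth finite cover carrying a simultaneous resolution \cite{ArtB}. Pull back these covers for the RDPs resolved in $Y'_v$. We get a finite surjection $T_v\to R(Y_v)$, bijective on components, and a deformation of $Y'_v$ over $T_v$. Let $F_v$ now denote the scheme of Proposition \ref{prop.F} for this family.

\begin{thm}\label{thm.main}
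For $v\in V(M)$ the commutative diagrams
\[
\xymatrix@R-6pt{
F_v\ar[r]^-{\beta_v}\ar[d]_{\alpha_v} & T_v\ar[d]\\
R(X,M)\ar[r] & R(X)}
\]
have the following properties.
\begin{enumerate}
\item The map $\alpha_v$ is projective and $\beta_v$ is formally smooth at all closed points. For $v=0$ they are the maps $R\supseteq A\to R(Y_0)$ given by $\alpha$ and $\beta$.
\item For each component $C$ of $R(Y_v)$, the part $F_{v,C}$ of $F_v$ over $C$ is irreducible, and $\alpha_v$ maps it generically finitely onto a component $D(v,C)$ of $R(X,M)$. Different pairs $(v,C)$ give different components.
\item If $M$ is Wunram, then the images of the $\alpha_v$ cover $R(X,M)$.
\end{enumerate}
\end{thm}

The proof uses two lemmas. For a deformation $Y_T\to X_T$ of a partial resolution, let $T^\circ\subseteq T$ be the open set over which it is an isomorphism.

\begin{lem}\label{lem.RY}
Let $Y$ be a partial resolution and $T=R(Y)$. Then $T\to B$ is finite, $T^\circ$ is dense, and $T^\circ\to B$ is \'etale. If $Y=\Bl_N(X)$ with $N$ Wunram, then $A(N)\cong T$.
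\end{lem}
\begin{proof}
Such an $N$ always exists. The scheme $A(N)$ is formally smooth over $T$, and finite over $B$ by Proposition \ref{prop.near} (ii). So $A(N)\cong T$, and $T$ is finite over $B$.

For density we first construct one deformation without exceptional curves, by a semiregularity argument; cf.\ \cite{BW}. Let $g\colon\tX\to Y$ be the contraction. Using sections of an ample line bundle, cover $Y$ by affine open sets $W_1$ and $W_2$, where $W_2$ avoids the singular points and the intersection points of the exceptional curves. A vector field $\xi$ on $W_1\cap W_2$ defines \v Cech classes $\xi_i\in H^1(\OO_{E_i}(E_i))$. They are zero for the curves contracted by $g$, and can be prescribed arbitrarily for the others. Choose $\eta\in H^0(\omega_{\tX})$ vanishing identically on no $E_i$. By Serre duality we may choose $\xi$ such that $\xi_i\eta\in H^1(\omega_{E_i})=k$ equals $1$ for all curves not contracted by $g$.

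Glue the constant formal families on $W_1$ and $W_2$ by $\exp(t\xi)$. This gives a deformation $Y_\Delta$. With $g^{-1}W_1$ in place of $W_1$, it gives a deformation $\tX_\Delta\to Y_\Delta$. Suppose the generic fibre of $Y_\Delta$ contains a complete curve. Choose a curve above it in $\tX_\Delta$. It specialises to an effective cycle $w=\sum w_iE_i$ which is not contracted by $g$.

The obstruction to lifting $w$ to first order lies in $H^1(\OO(w)/\OO)$. It is represented by $\xi(h)/h$, where $h$ is a local equation of $w$. So it is the image of $\sum w_i\xi_i$. Multiply by $\eta$ and apply the trace $H^1(\omega_w)\to k$. The result is the sum of the $w_i$ over the curves not contracted by $g$, and this is non-zero. But $w$ lifts, a contradiction. So the blowing-down $Y_\Delta\to X_\Delta$ is an isomorphism on the generic fibre.

Now lift $\xi$ to a relative vector field on the smooth affine part $W_1\cap W_2$ of the formal family $Y_T$, and reglue $Y_T$ by $\exp(t\xi)$. We get a deformation over $T\times\Delta$ which extends both $Y_T$ and $Y_\Delta$. By versality it is induced by a retraction $\rho\colon T\times\Delta\to T$. For a component $C$ of $T$, the set $\rho(C\times\Delta)$ is irreducible and contains $C$, so it equals $C$. Hence $C$ contains the arc $\rho(0\times\Delta)$, and this arc meets $T^\circ$.

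Finally, let $T'$ be a square zero extension of $T$ over $B$ by a finite module $I$. The obstruction to lifting $Y_T$ over $X_{T'}$ lies in $\Ext^2(L_{Y_T/X_T},\OO_{Y_T}\otimes I)$ and is linear in the class of $T'$ \cite[III 2.1]{Ill}. If it vanishes, then $T'$ splits, by universality of $T$. So the module of such extensions embeds in this $\Ext^2$. The latter is a finite $\OO_{X_T}$-module which vanishes over $T^\circ$. Hence the finite map $T\to B$ is smooth on $T^\circ$.
\end{proof}

\begin{lem}\label{lem.comp}
In the situation of Proposition \textup{\ref{prop.F}}, suppose that $T\to B$ is finite, that $T^\circ$ is dense, and that each component of $T$ dominates a component of $B$. Then $F\to R_T$ is a universal homeomorphism over $T^\circ$.

Suppose moreover that $Y$ is smooth along $v$. Let $F'$ be a connected component of $F_v$, and let $C$ be a component of $T$. Then $F'\times_TC$ is irreducible and surjects onto $C$. It maps onto a component of $R_T$, and generically finitely onto a component of $R$.
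\end{lem}
\begin{proof}
The map $F\to R_T$ is proper. By Lemma \ref{lem.arc} (i), both it and its diagonal are surjective over $T^\circ$. This gives the first assertion.

The scheme $F'\times_TC$ is proper over a local base with connected closed fibre, so it is connected. By Lemma \ref{lem.smooth} its completed local rings at closed points are power series rings over the domain $\OO_C$. So it is irreducible and surjects onto $C$, and it is a component of $F$. By the first assertion its image is a component of $R_T$.

Let $c$ be the generic point of $C$ and $b$ its image, a generic point of $B$. The fibre of $R_T$ over $c$ is obtained from the fibre of $R$ over $b$ by a finite field extension. So its generic points map to generic points of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
(i) This follows from Proposition \ref{prop.F} and Lemmas \ref{lem.smooth} and \ref{lem.RY}. For $v=0$ we have $T_0=R(Y_0)$ and $G_0=\{\sM\}$, so $F_0$ and $A$ represent the same functor.

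(ii) Every component of $R(Y_v)$ smooths the RDPs of $Y_v$. So $T_v$ satisfies the hypotheses of Lemma \ref{lem.comp}, by Lemma \ref{lem.RY}. By Proposition \ref{prop.conn}, $F_v$ is connected and non-empty. This gives the components $D(v,C)$. Each has the same image in $B$ as $C$.

Suppose $D(v,C)=D(w,C')$. An arc in this component lifts, after finite base change, to both $F_{v,C}$ and $F_{w,C'}$. The bases $T_v$ and $T_w$ are finite over $B$. So we may choose the arc such that the generic points of these liftings lie over $T_v^\circ$ and $T_w^\circ$, and over no components other than $C$ and $C'$. We get deformations $Y_{v,\Delta}$ and $Y_{w,\Delta}$ over the same $X_\Delta$, and both are isomorphic to $X_\Delta$ away from $x$.

The class $\lambda+v$ comes from an ample line bundle on $Y_v$. Line bundles lift uniquely to deformations of partial resolutions. So this bundle lifts to $Y_{v,\Delta}$, and the pullback of the lifting to $Y'_{v,\Delta}$ is the determinant of the bundle $\sF_\Delta$ given by the arc in $F_v$. Away from $x$ it is therefore $\det M_\Delta$. The fibre over $x$ has codimension at least two, so as a polarised scheme
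\[
Y_{v,\Delta}=\Proj\bigoplus_{n\geq0}H^0\bigl(X_\Delta\setminus\{x\},(\det M_\Delta)^n\bigr).
\]
The same formula holds for $w$. Comparing the polarised closed fibres gives $v=w$. By universality the two arcs in $R(Y_v)$ then coincide, so $C=C'$.

(iii) By (ii) it suffices to show that the number of components of $R$ is at most the number of pairs $(v,C)$.

By \S\ref{ss.versal}, $R$ is a minimal versal base for the pair. A pair with an equidimensional isolated singularity has a versal deformation over an algebraic henselian base \cite{Ile}. So $R\to B$ is the completion at a point $0$ of a map $\mathbf R\to\mathbf B$ of schemes of finite type, and $\mathbf R$ carries a flat family of affine pairs. After passing to an \'etale neighbourhood, we may assume the following. The components of $\mathbf R$ correspond bijectively to those of $R$. The locus where the surface is singular or the module is not locally free is finite over $\mathbf R$. Over the closed fibre $\mathbf R_0$, this locus consists of the singular point of $X$ alone.

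Infinitesimal deformations and obstructions of pairs are given by Andr\'e--Quillen cohomology \cite[\S2]{Ile}. In our family these groups are finite over the base, and they are computed by complexes of coherent sheaves flat over the base. So they commute with \'etale localisation and with completion, and generically with passage to fibres. These are the conditions of Artin's theorem on openness of versality \cite[4.4]{ArtV}. After shrinking $\mathbf R$, the family is thus formally versal at every closed point.

By generic flatness, the Chern class of the strict transform and the property of being Wunram are constructible on $\mathbf R_0$. Shrink $\mathbf R$ so that all components of the closures of the level sets pass through $0$. By Proposition \ref{prop.near}, all modules over $\mathbf R_0$ are then Wunram. Moreover, $\mathbf R_0$ is the union of the sets $\mathbf S_v$, $v\in V(M)$, where the Chern class is $\lambda+v$, and each $\mathbf S_v$ is irreducible.

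Let $s\in\mathbf S_v$ be a closed point, with module $N$. Then $\Bl_N(X)=Y_v$. By versality at $s$ there is an isomorphism over $B$, compatible with the modules,
\begin{equation}\label{eq.prod}
\Spec\hat\OO_{\mathbf R,s}\cong R(X,N)\times P
\end{equation}
with $P$ a smooth local base. Apply Proposition \ref{prop.near} to $N$. It shows that the preimage of $\mathbf S_v$ in \eqref{eq.prod} is $0\times P$, and that the other points over $\mathbf R_0$ map to sets $\mathbf S_w$ with $w>v$. Every component of \eqref{eq.prod} contains $0\times P$. Since $\mathbf S_v$ is irreducible, it follows that a component of $\mathbf R$ which meets $\mathbf S_v$ contains $\mathbf S_v$.

Fix one closed point $s_v\in\mathbf S_v$ for each $v$. Given a component $\mathbf D$ of $\mathbf R$, choose $v$ maximal such that $\mathbf D$ meets $\mathbf S_v$. Then $s_v\in\mathbf D$. Choose a branch $C\times P$ of $\mathbf D$ at $s_v$, where $C$ is a component of $R(X,N)$. By maximality of $v$, the closed fibre of $C\to B$ is a point. So $C$ is finite over $B$. By Lemmas \ref{lem.finite} and \ref{lem.RY} it is a component of $A(N)\cong R(Y_v)$. The pair $(v,C)$ determines the branch, and hence $\mathbf D$. This gives the required bound.
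\end{proof}

Parts (i) and (ii) of Theorem \ref{thm.intro} follow. The dimension formula comes from Lemma \ref{lem.smooth}, since $K.v=0$ and the strict transform of a Wunram module is rigid.

\begin{cor}
If $M$ is Wunram, then $R(X,M)$ and $R(\Bl_M(X))$ have the same image in $R(X)$. If moreover $\lambda.E_i>0$ whenever $E_i^2\leq-3$, then $R(X,M)$ has exactly $|V(M)|$ components, and each maps onto the Artin component.
\end{cor}
\begin{proof}
The deformation of $Y'_v$ over $T_v$ blows down to a deformation of $\Bl_M(X)$. With Theorem \ref{thm.main} this gives the first assertion. In the second case each $Y_v$ has only RDPs. So $R(Y_v)$ is smooth, and a finite cover of it carries a simultaneous resolution.
\end{proof}

\begin{cor}\label{cor.rdp}
Let the characteristic be arbitrary, and let $M$ be the sum of the $M_i$ with $E_i^2\leq-3$. A deformation of $X$ over a henselian local base, reduced or not, lifts to the RDP-resolution $X^c$ if and only if $M$ extends to a flat module on it.
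\end{cor}
\begin{proof}
Here $\Bl_M(X)=X^c$ and all $\lambda.Z_\Gamma$ vanish. So both $\alpha$ and $\beta$ are isomorphisms.
\end{proof}

\begin{ex}
The fundamental module of an RDP with $n$ exceptional curves and fundamental cycle $Z$ has $\lambda=-Z$. So $V(M)=\{0,Z\}$, and there are two components, of dimensions $n$ and $n+2$. These are the numbers announced in \cite[5.11]{GI}.
\end{ex}

\section{An application to modules which are not Wunram}\label{sec.other}

The scheme $F$ describes the components over the Artin component for every reflexive module. Let $G$ be formed on $\tX$, with the topology of the closed fibre of $F$.

\begin{thm}\label{thm.artin}
Let $M$ be reflexive and $T=R(\tX)$. The components of $R(X,M)\times_{R(X)}T$ which dominate $T$ correspond bijectively to the connected components of $G$. If $\tX$ has no $(-2)$-curves, these are the components of $R(X,M)$ which dominate the Artin component.
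\end{thm}
\begin{proof}
The base $T$ is smooth, and the connected components of $F$ correspond to those of $G$. So the first assertion follows from Lemmas \ref{lem.RY} and \ref{lem.comp}. Without $(-2)$-curves, $T\to B$ is a closed embedding onto the Artin component; see \cite{Lip79} or \cite[5.7]{GI}.
\end{proof}

\begin{ex}
Let $X$ be the cone over the twisted cubic, and let $\tM$ be the line bundle of degree $2$. Then $V(M)=\{0\}$, and $R(Y_0)=R(\tX)$ is irreducible. But $G$ consists of the line bundles of degrees $2$ and $-1$. So $R(X,M)$ is reducible and $\alpha$ is not surjective, although all endomorphisms of $M$ lift. Thus (ii) and (iii) of Theorem \ref{thm.intro} need the Wunram condition.
\end{ex}

One might hope to repair (ii) by allowing more cycles $v$. The next example has two components with the same cycle, both over the Artin component.

\begin{ex}\label{ex.four}
Let the exceptional set consist of a $(-4)$-curve $E_0$ meeting four disjoint $(-3)$-curves $E_1,\dots,E_4$. The singularity is rational with reduced fundamental cycle $Z$. Choose four general planes $W_1,\dots,W_4$ in $W=k^4$. Glue the bundle $W\otimes\OO(3)$ on $E_0$ to $\OO(1)^2\oplus\OO^2$ on each $E_i$, so that the fibre of $\OO(1)^2$ is $W_i$. Lift the result to a bundle $\tM$ on $\tX$. It is globally generated. The summands of $\tM^\vee\otimes\omega$ have degree $-1$ on $E_0$ and degree at least $0$ on the other curves. So this bundle has $H^1=0$ on $Z$, and hence on $\tX$ by Nakayama's lemma. Thus $\tM$ is the strict transform of a reflexive module $M$.

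We compute $G_v$ for $v=2E_0+E_1+\dots+E_4$ by raising as in \S\ref{ss.conn}. Raising $\tM$ along $E_0$ gives the sheaves $\sF_P$ indexed by subspaces $P\subseteq W$. For $i\geq1$, raising by $E_i$ requires a summand $\OO(2)$, and $\sF_P|_{E_i}$ has $\dim(P\cap W_i)$ of these.

A member of $G_v$ is reached in six steps, the first of which gives $\sF_l$ for a line $l$. Since $l$ lies in at most one $W_i$, at most one further step precedes the second step along $E_0$. Such a step changes $\sF_l|_{E_0}=\OO(3)^3\oplus\OO(-1)$ into $\OO(3)^3\oplus\OO$, so it creates no new summand $\OO(3)$. The second step along $E_0$ can therefore be taken before it. So every member of $G_v$ contains $\sF_P$ for a plane $P$, and $P$ must meet all four $W_i$.

Four general lines in $\mathbb P^3$ have exactly two transversals. Hence $G_v$ consists of two points. By Theorem \ref{thm.artin} they give two different components of $R(X,M)$ over the Artin component. Both have the Chern class $\lambda+v$, which is even ample.
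\end{ex}

\end{document}
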